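\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{question*}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{Obstructions to the half-plane property that survive dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
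A polymatroid is called hyperbolic if it is the support of a homogeneous stable polynomial. We show that some matroids have no hyperbolic multiple. Among them are the binary matroid $S_8$ and all finite projective spaces of dimension at least three. In particular, not every generalized permutohedron becomes the Newton polytope of a stable polynomial after a dilation.

The proof reads the coefficients of a stable polynomial as a polymatroid representation. Degenerate Pl\"ucker relations force certain layers of the polynomial to factor. The real singular points of these layers impose linear relations on nearby layers, and the relations do not depend on the dilation factor.

The same estimate at singular points settles the remaining case of the real zero amalgamation problem. We exhibit a cubic and a quadric with one shared variable that have no amalgam of any degree, even after both are raised to a power.
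\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A polynomial is \emph{stable} if it has no zero whose coordinates all have positive imaginary part. Choe, Oxley, Sokal, and Wagner \cite{COSW} discovered that the support of a homogeneous multi-affine stable polynomial is the set of bases of a matroid, and they began the study of which matroids occur. Gurvits \cite{Gu} and Br\"and\'en \cite{Br07} removed the multi-affine hypothesis: in general the support is a discrete polymatroid. The polymatroids that occur are called \emph{hyperbolic}.

No classification of hyperbolic polymatroids is known. The main known facts point in two directions:
\begin{itemize}
\item The class is large. It contains all matroids representable over $\mathbb C$ \cite{COSW}, the V\'amos matroid \cite{WW}, and many other matroids that are representable over no field \cite{AB}.
\item The class is proper. The Fano matroid is not hyperbolic \cite{Br07}. Br\"and\'en and Gonz\'alez D'Le\'on \cite{BG} proved that no finite projective geometry is hyperbolic, and that a binary matroid is hyperbolic only if it is regular.
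\end{itemize}

\subsection*{The question behind this paper}
Products of stable polynomials are stable, so the rank functions of hyperbolic polymatroids can be added. It is therefore natural to study the class up to scaling. This is also the form in which it enters convex algebraic geometry: Br\"and\'en \cite{Br11} found a hyperbolic polynomial with no determinantal power by using that no \emph{multiple} of the V\'amos matroid is linear. Up to scaling, the first question about the classification is whether there is anything to classify.

\begin{question*}
Does every polymatroid have a hyperbolic multiple?
\end{question*}

We know of no earlier answer. The obstructions in \cite{Br07,BG} use relations between the coefficients of a multi-affine polynomial to determine it up to rescaling, and then test the resulting polynomial. A multiple of a matroid has many more bases than the matroid, and these arguments do not apply to it.

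Our starting point is the idea of Baker, Huh, Kim, Kummer, and Lorscheid \cite{BHKKL} that Pl\"ucker relations, embedded minors, and direct sum decompositions make sense for functions on all the lattice points of a polymatroid. We do not try to determine the coefficients. We use the degenerate Pl\"ucker relations to produce singular points.

\subsection*{A caveat}
For matroids, being hyperbolic is the \emph{weak} half-plane property, in which the nonzero coefficients are arbitrary. Our obstructions apply a fortiori to the half-plane property, in which they all equal $1$.

\subsection*{Plan of the paper}
\begin{enumerate}
\item[\textbf{Part 1.}] We factor layers of a stable polynomial (Proposition \ref{prop:factor}), bound the poles of a quotient of two layers (Proposition \ref{prop:poles}), and combine the two results (Theorem \ref{thm:corner}).
\item[\textbf{Part 2.}] We answer the question above in the negative, using spikes (Section \ref{sec:spikes}) and projective spaces (Section \ref{sec:pg}).
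\item[\textbf{Part 3.}] We apply the bound on poles to the amalgamation of real zero polynomials (Section \ref{sec:amalgam}).
\end{enumerate}

\subsection*{Matroids without hyperbolic multiples}
For a matroid $M$ and an integer $k\geq1$, let $kM$ be the polymatroid with rank function $k\cdot\rk_M$. Our main result collects Theorems \ref{thm:S8} and \ref{thm:PG} and Corollary \ref{cor:binary}. Its case $k=1$ is due to \cite{BG}.

\begin{thmA}\label{thmA}
Let $M$ be the matroid $S_8$, or a projective space $\PG(d,q)$ with $d\geq3$, or a non-regular $3$-connected binary matroid with at least nine elements. Then $kM$ is not hyperbolic for any $k\geq1$.
\end{thmA}

It follows that the normal fan of the base polytope of $S_8$ is not the normal fan of the Newton polytope of any stable polynomial (Corollary \ref{cor:fan}). We also show that almost no spike has a hyperbolic multiple (Corollary \ref{cor:count}).

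\subsection*{The cube relation}
The obstruction behind Theorem \ref{thmA} is an identity with eight terms. We state it here for the smallest configuration. The general form is Theorem \ref{thm:corner}.

\begin{thmA}\label{thmB}
Let $h$ be a homogeneous stable polynomial in the variables $a$, $b$, $s_1,t_1,s_2,t_2,s_3,t_3$. Suppose that the monomials of $h$ with $a$-degree $k\geq1$ and $b$-degree $0$ are exactly the monomials $a^k\prod_i s_i^{j_i}t_i^{k-j_i}$ with $0\leq j_i\leq k$. Write $[\,\cdot\,]$ for the coefficient of a monomial in $h$. Then
\[
\sum_{u_i\in\{s_i,t_i\}}(-1)^{\#\{i\,\mid\,u_i=t_i\}}\ \frac{[\,a^{k-1}b\,(u_1u_2u_3)^k\,]}{[\,a^{k}(u_1u_2u_3)^k\,]}\ =\ 0 .
\]
\end{thmA}

If the support is $kS_8$, then the four terms of one sign vanish and the other four do not.

\subsection*{Real zero amalgamation}
A real polynomial $p$ with $p(0)=1$ is a \emph{real zero polynomial} if $t\mapsto p(ty)$ has only real zeros for every real vector $y$. Let $x,y,z$ be three tuples of variables, and let $p(x,y)$ and $q(x,z)$ be real zero polynomials with $p(x,0)=q(x,0)$. An \emph{amalgam} of $p$ and $q$ is a real zero polynomial $r(x,y,z)$ with $r(x,y,0)=p$ and $r(x,0,z)=q$.

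Sawall and Schweighofer \cite{SS} showed that amalgams exist if there is no shared variable, and if $p$ and $q$ are quadrics, but not in general. They conjectured that amalgams exist for two shared variables, and that for one shared variable an amalgam exists without raising the degree. Kummer and Sawall \cite{KS} disproved the first conjecture. To our knowledge the second, the \emph{strong real zero amalgamation conjecture}, has remained open. Theorem \ref{thm:amalgam} disproves it, even when the degree is allowed to rise.

\begin{thmA}\label{thmC}
There are a real zero cubic $p$ and a real zero quadric $q$, with one shared variable, such that $p^N$ and $q^N$ have no amalgam for any $N\geq1$.
\end{thmA}

By the positive results of \cite{SS}, both the number of shared variables and the maximal degree are as small as possible. The proof needs only the bound on poles, and not the factorization.

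\subsection*{Sources of the ideas}
The closest earlier work is \cite{BG}, where degenerate relations were first used to exclude stable polynomials. Their extension to polymatroids is taken from \cite{BHKKL}. Proposition \ref{prop:poles} is a form of the familiar fact that the multiplicities of interlacing polynomials differ by at most one. The cubic in Theorem \ref{thmC} is built from Horn's copositive form \cite{HN}, in the manner of the hyperbolic cubics that Saunderson \cite{Sa} associates with graphs.

\part{Layers of stable polynomials}

\section{Polymatroids and stable polynomials}

This section fixes notation and lists the results that we quote.

\subsection{Polymatroids}
Let $E$ be a finite set and let $\eps_i$ be the standard basis vectors of $\R^E$. For $\alpha\in\N^E$ and $S\subseteq E$, we put $\alpha(S)=\sum_{i\in S}\alpha_i$ and $\one_S=\sum_{i\in S}\eps_i$.

\begin{quote}
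\textbf{Convention:} We identify a polymatroid with its set of bases, which is an M-convex subset of $\N^E$.
\end{quote}

By the exchange axiom, any two bases of a polymatroid are joined by a sequence of bases with consecutive differences of the form $\eps_i-\eps_j$. For a matroid $M$ on $E$, we have
\[
kM=\{\alpha\in\N^E \mid \alpha(E)=k\rk E\text{ and }\alpha(S)\leq k\rk S\text{ for all }S\subseteq E\}.
\]
This is the set of lattice points in the $k$-th dilate of the base polytope. In particular, it contains every sum of $k$ indicator vectors of bases of $M$.

\subsection{Stable polynomials}
We use the following standard facts.
\begin{enumerate}
\item[(S1)] Differentiating a stable polynomial, or setting a variable equal to a real number, gives a stable polynomial or zero \cite{Wa}.
\item[(S2)] The support of a homogeneous stable polynomial is a polymatroid \cite{Br07}, and its nonzero coefficients have the same phase \cite{COSW}. We always take them to be positive.
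\item[(S3)] The Hessian of a stable quadratic form with nonnegative coefficients has at most one positive eigenvalue \cite{COSW}.
\item[(S4)] The support $J$ of any stable polynomial is a jump system \cite{Br07}. This means the following. If $\alpha,\beta\in J$ and $\alpha'$ arises from $\alpha$ by a unit coordinate step towards $\beta$, then either $\alpha'\in J$, or one more such step from $\alpha'$ leads into $J$.
\item[(S5)] Let $H$ be a real form with $H(e)\neq0$ such that $t\mapsto H(te-y)$ has only real zeros for every real $y$. Call these zeros the \emph{eigenvalues} of $y$. If $y_1,\dotsc,y_n$ have nonnegative eigenvalues, then $H(x_1y_1+\dotsb+x_ny_n)$ is stable or zero \cite[Lemma 4.3]{Br11}.
\end{enumerate}

\subsection{Layers}
Given a partition $E=A\sqcup B$, we expand a polynomial as
\[
h=\sum_{\gamma\in\N^A}x_A^\gamma\cdot h_\gamma(x_B)
\]
and call the polynomials $h_\gamma$ its \emph{layers}. If $h$ is stable, then each layer is stable or zero by (S1). If $h$ is also homogeneous, then the support of a nonzero layer is an embedded minor of the support of $h$ in the sense of \cite{BHKKL}, up to constant coordinates.

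\begin{lemma}\label{lem:minor}
If $kM$ is hyperbolic and $M'$ is a minor of $M$, then $kM'$ is hyperbolic.
\end{lemma}

\begin{proof}
Write $M'=M/I\setminus D$ with $I$ independent and $D$ coindependent. The base polytope of $M'$ is the face of the base polytope of $M$ on which the coordinates in $I$ are $1$ and those in $D$ are $0$. If $h$ has support $kM$, then the layer for $A=I\cup D$ and $\gamma=k\one_I$ therefore has support $kM'$.
\end{proof}

\section{Degenerate Pl\"ucker relations}

Let $h=\sum c(\alpha)x^\alpha$ be homogeneous and stable, and put $\rho(\alpha)=\alpha!\,c(\alpha)$. The function $\rho$ is a weak representation of the support of $h$ over the triangular hyperfield $\mathbb T_2$ \cite[Proposition 3.7]{BHKL}. Representations of a direct sum are products of representations \cite[Theorem G and its weak version]{BHKKL}. We need the resulting factorization, and we include a direct proof.

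\begin{prop}\label{prop:factor}
Let $h$ be a homogeneous stable polynomial whose support is a direct sum $J_1\oplus\dotsb\oplus J_n$ of polymatroids on disjoint sets $B_1,\dotsc,B_n$. Then $h=p_1\dotsm p_n$, where $p_i$ is a stable form in the variables $x_{B_i}$ with support $J_i$.
\end{prop}

\begin{proof}
By induction we may assume that $n=2$. We may also assume that the ranks $r_1$ and $r_2$ of the summands are positive. Let $\delta\in\N^E$ satisfy $\delta(B_1)=r_1-1$ and $\delta(B_2)=r_2-1$. The Hessian of $\partial^\delta h$ has the entries $\rho(\delta+\eps_i+\eps_j)$, so it has the block form $\left(\begin{smallmatrix}0&C\\C^T&0\end{smallmatrix}\right)$. Its positive eigenvalues are the nonzero singular values of $C$. Thus $C$ has rank at most one by (S1) and (S3). This gives the degenerate Pl\"ucker relations
\[
\rho(\delta+\eps_i+\eps_k)\,\rho(\delta+\eps_j+\eps_l)=\rho(\delta+\eps_i+\eps_l)\,\rho(\delta+\eps_j+\eps_k)
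\]
for $i,j\in B_1$ and $k,l\in B_2$.

Let $\alpha,\alpha'\in J_1$ differ by a single exchange. The relations say that the ratio $\rho(\alpha+\beta)/\rho(\alpha'+\beta)$ is unchanged by a single exchange in $\beta\in J_2$. Hence it is independent of $\beta$. Since $J_1$ is connected by exchanges, the same holds for all $\alpha,\alpha'\in J_1$. So the matrix $(\rho(\alpha+\beta))_{\alpha,\beta}$ has rank one. As $(\alpha+\beta)!=\alpha!\,\beta!$, the polynomial $h$ factors. Factors of a stable polynomial are stable.
\end{proof}

\section{Poles and corner functions}

In this section we compare two layers at a real point.

\subsection{The bound on poles}
We write $\mult_\xi g$ for the order of vanishing of a polynomial $g$ at a point $\xi$, with $\mult_\xi0=\infty$.

\begin{prop}\label{prop:poles}
Let $h$ be stable, let $E=A\sqcup B$, and let $\gamma,\gamma'\in\N^A$ with $h_\gamma\neq0$. Then for every $\xi\in\R^B$,
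\[
\mult_\xi h_{\gamma'}\ \geq\ \mult_\xi h_\gamma-\|\gamma-\gamma'\|_1 .
\]
\end{prop}

\begin{proof}
We may assume that $h_{\gamma'}\neq0$. Let $\mu$ and $\mu'$ be the multiplicities of $h_\gamma$ and $h_{\gamma'}$ at $\xi$. For a generic $v\in\R^B_{>0}$, the polynomials $h_\gamma(\xi+tv)$ and $h_{\gamma'}(\xi+tv)$ vanish to the orders $\mu$ and $\mu'$ at $t=0$. The polynomial $G(t,x_A)$ obtained from $h$ by substituting $x_B=\xi+tv$ is stable, and its support contains $(\mu,\gamma)$ and $(\mu',\gamma')$.

We walk in the support of $G$ from $(\mu',\gamma')$ towards $(\mu,\gamma)$. As long as the $A$-component differs from $\gamma$, we take a step in a coordinate of $A$. By (S4), we are back in the support after at most one further step. Each such round lowers the distance of the $A$-component to $\gamma$ by at least one, and it raises the exponent of $t$ by at most one. We therefore reach a point $(\nu,\gamma)$ of the support with $\nu\leq\mu'+\|\gamma-\gamma'\|_1$. Finally, $\mu\leq\nu$ by the definition of $\mu$.
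\end{proof}

\subsection{Corner functions}
Let $B=\{s_1,t_1,\dotsc,s_n,t_n\}\subseteq E$ and $A=E\setminus B$. For a tuple $\kappa=(k_1,\dotsc,k_n)$ of positive integers, let
\[
\Pi_\kappa=\{\beta\in\N^B\mid \beta_{s_i}+\beta_{t_i}=k_i\text{ for all }i\}.
\]
This is a direct sum of $n$ polymatroids. Its \emph{corners} are the points
\[
\beta^v=\sum_{v_i=0}k_i\eps_{s_i}+\sum_{v_i=1}k_i\eps_{t_i}\qquad\text{for }v\in\{0,1\}^n .
\]
A function on $\{0,1\}^n$ has \emph{degree at most $m$} if it is a sum of functions that each depend on at most $m$ coordinates.

\begin{thm}\label{thm:corner}
Let $h=\sum c(\alpha)x^\alpha$ be homogeneous and stable, and let $\gamma,\gamma'\in\N^A$. Suppose that $h_\gamma$ has support $\Pi_\kappa$. Then the \emph{corner function}
\[
w(v)=\frac{c(\gamma'+\beta^v)}{c(\gamma+\beta^v)}
\]
has degree at most $m=\|\gamma-\gamma'\|_1$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:factor}, we have $h_\gamma=\prod_i p_i(x_{s_i},x_{t_i})$, where $p_i$ is a stable binary form of degree $k_i$ with all coefficients positive. So $p_i(z,1)$ has degree $k_i$, and its roots are real and nonzero. We substitute $x_{s_i}=\tau_iz_i$ and $x_{t_i}=\tau_i$, and we write
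\[
h_\gamma=\tau^\kappa P(z),\qquad P(z)=\prod_i p_i(z_i,1),\qquad h_{\gamma'}=\sum_{d\in\N^n}\tau^dR_d(z).
\]
Put $R=R_\kappa$. It has degree at most $k_i$ in $z_i$.

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:mult}
\mult_\xi R\geq\mult_\xi P-m\qquad\text{for all }\xi\in\R^n .
\end{equation}
Let $\mu=\mult_\xi P$. Where all $\tau_i$ are nonzero, $(z,\tau)$ is a system of local coordinates. So $h_\gamma$ has multiplicity $\mu$ at the real point with coordinates $(\xi,\tau)$, for each $\tau\in(\R\setminus\{0\})^n$. By Proposition \ref{prop:poles}, every $z$-derivative of $\sum_d\tau^dR_d$ of order less than $\mu-m$ vanishes at $z=\xi$, for all such $\tau$. The monomials $\tau^d$ are linearly independent, so the same is true of each $R_d$. This proves \eqref{eq:mult}.

\medskip\noindent\textbf{Step 2.} Partial fractions in each variable express $R/P$ uniquely as a linear combination of products $\varphi_1(z_1)\dotsm\varphi_n(z_n)$. Here each $\varphi_i$ is either $1$ or $(z_i-\lambda)^{-j}$, with $\lambda$ a root of $p_i(z,1)$ and $j\geq1$. We claim that every product that occurs has at most $m$ nonconstant factors.

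Suppose that a product occurs whose nonconstant factors are $(z_i-\lambda_i)^{-j_i}$ for $i\in I$. The terms that have these factors in the positions $i\in I$ add up to
\[
\psi\cdot\prod_{i\in I}(z_i-\lambda_i)^{-j_i},
\]
where $\psi$ is a nonzero rational function of the other variables. Choose $\xi\in\R^n$ with $\xi_i=\lambda_i$ for $i\in I$, with $p_i(\xi_i,1)\neq0$ for $i\notin I$, and with $\psi(\xi)\neq0$. No $\varphi_i$ other than $(z_i-\lambda_i)^{-j_i}$ has a term of this order in its expansion at $\lambda_i$. Hence the monomial $\prod_{i\in I}(z_i-\xi_i)^{-j_i}$ has the coefficient $\psi(\xi)\neq0$ in the Laurent expansion of $R/P$ at $\xi$.

Near $\xi$, the polynomial $P$ is a unit times a monomial of degree $\mult_\xi P$ in the $z_i-\xi_i$. It follows that
\[
\mult_\xi R\leq\mult_\xi P-\sum_{i\in I}j_i\leq\mult_\xi P-|I| .
\]
Comparing with \eqref{eq:mult} gives $|I|\leq m$, as claimed.

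\medskip\noindent\textbf{Step 3.} Let $z_i\to\infty$ for those $i$ with $v_i=0$, and put $z_i=0$ for those with $v_i=1$. Then $R/P$ tends to $w(v)$. Every $\varphi_i$ is finite at $0$ and at $\infty$. By Step 2, $w$ is therefore a sum of functions of at most $m$ coordinates.
\end{proof}

\begin{ex}\label{ex:cube}
Let $n=3$ and $m=2$. A function of at most two coordinates has alternating sum zero on the cube, so
\begin{equation}\label{eq:cube}
\sum_{v\in\{0,1\}^3}(-1)^{v_1+v_2+v_3}\,w(v)=0 .
\end{equation}
For $A=\{a,b\}$, $\gamma=k\eps_a$, and $\gamma'=(k-1)\eps_a+\eps_b$, this is Theorem \ref{thmB}.
\end{ex}

\part{Multiples of matroids}

\section{Spikes}\label{sec:spikes}

We now translate Theorem \ref{thm:corner} into a condition on a matroid in which $k$ no longer appears.

\subsection{The zero set of a spike}

\begin{df}
Let $M$ be a matroid of rank $n+1$. A \emph{spike configuration} in $M$ consists of distinct elements $a,b,s_1,t_1,\dotsc,s_n,t_n$ such that $\{a,s_1,\dotsc,s_n\}$ is a basis and each $\{a,s_i,t_i\}$ is a circuit. For $v\in\{0,1\}^n$, let
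\[
T_v=\{s_i\mid v_i=0\}\cup\{t_i\mid v_i=1\}.
\]
The \emph{zero set} of the configuration is the set $Z$ of all $v$ such that $b$ lies in the closure of $T_v$.
\end{df}

Each $T_v\cup\{a\}$ is a basis, because $s_i$ and $t_i$ are parallel in $M/a$.

\begin{prop}\label{prop:spike}
Let $h=\sum c(\alpha)x^\alpha$ be a stable polynomial with support $kM$. For any spike configuration in $M$, the function
\[
w(v)=\frac{c\big(k\one_{T_v}+(k-1)\eps_a+\eps_b\big)}{c\big(k\one_{T_v}+k\eps_a\big)}
\]
is nonnegative, has degree at most $2$, and vanishes exactly on $Z$.
\end{prop}

\begin{proof}
Let $B$ consist of the elements $s_i$ and $t_i$, let $A=E\setminus B$, and put $\gamma=k\eps_a$ and $\gamma'=(k-1)\eps_a+\eps_b$. Suppose that $\beta\in\N^B$ and $\gamma+\beta\in kM$. Then $\beta_{s_i}+\beta_{t_i}\leq k$, since $\{a,s_i,t_i\}$ has rank $2$. As $\beta(B)=kn$, equality holds for every $i$. Conversely, if $\beta\in\Pi_{(k,\dotsc,k)}$, then $\gamma+\beta$ is a sum of $k$ indicator vectors of bases $T_v\cup\{a\}$. Thus $h_\gamma$ has support $\Pi_{(k,\dotsc,k)}$, and $w$ has degree at most $2$ by Theorem \ref{thm:corner}.

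The exponent in the numerator of $w(v)$ is
\[
\alpha=(k-1)\one_{T_v\cup\{a\}}+\one_{T_v\cup\{b\}} .
\]
If $v\notin Z$, then $T_v\cup\{b\}$ is a basis, so $\alpha\in kM$ and $w(v)>0$. If $v\in Z$, then $T_v\cup\{b\}$ has rank $n$ while $\alpha(T_v\cup\{b\})=kn+1$. So $\alpha\notin kM$ and $w(v)=0$.
\end{proof}

\subsection{The matroid $S_8$}
The matroid $S_8$ is represented over $\F_2$ by the eight vectors
\[
a=e_4,\qquad s_i=e_i,\qquad t_i=e_i+e_4\quad(i=1,2,3),\qquad b=e_1+e_2+e_3 .
\]

\begin{thm}\label{thm:S8}
The polymatroid $kS_8$ is not hyperbolic for any $k\geq1$.
\end{thm}

\begin{proof}
The eight vectors form a spike configuration. The vector $b$ lies in the span of $T_v$ if and only if $v_1+v_2+v_3$ is even. If $kS_8$ were hyperbolic, then by Proposition \ref{prop:spike} the terms of \eqref{eq:cube} for even $v$ would be zero and those for odd $v$ would be negative. This is impossible.
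\end{proof}

\begin{rem}
Every polymatroid, and so $kS_8$, is the support of a Lorentzian polynomial \cite[Theorem 3.10]{BH}. The cube relation is therefore not a consequence of the Lorentzian property, nor of the $3$-term Pl\"ucker relations over $\mathbb T_2$.
\end{rem}

\begin{cor}\label{cor:fan}
No stable polynomial has a Newton polytope with the same normal fan as the base polytope $Q$ of $S_8$.
\end{cor}

\begin{proof}
The base polytope of a connected matroid has no Minkowski summands other than homothetic copies of itself \cite{Ng}. Hence a lattice polytope with the same normal fan as $Q$ is of the form $kQ+\tau$. Here $k$ and $\tau$ are integral, because the edges of $Q$ are primitive lattice vectors.

A stable polynomial $h$ with this Newton polytope is homogeneous. By (S2), its support consists of all lattice points of $kQ+\tau$. Then $x^{-\tau}h$ is a stable polynomial with support $kS_8$, which contradicts Theorem \ref{thm:S8}.
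\end{proof}

\subsection{Counting spikes}
Let $n\geq3$, and let $Z$ be any set of vectors of even weight in $\{0,1\}^n$. There is a spike $M_Z$ of rank $n+1$ with tip $a$ and legs $\{s_1,t_1\},\dotsc,\{s_n,t_n\},\{b,b'\}$ whose dependent transversals are exactly the sets $T_v\cup\{b\}$ with $v\in Z$; see \cite[Section 2.1]{Ox}. It contains a spike configuration with zero set $Z$.

\begin{cor}\label{cor:count}
At most $2^{O(n^3)}$ of the $2^{2^{n-1}}$ spikes $M_Z$ have a hyperbolic multiple.
\end{cor}

\begin{proof}
Let $u(v)\in\R^D$ list the values at $v$ of the $D=1+n+\binom n2$ squarefree monomials of degree at most $2$. If $M_Z$ has a hyperbolic multiple, then $Z$ is the preimage under $u$ of a linear subspace, by Proposition \ref{prop:spike}. So $Z$ is the preimage of the span of $u(Z)$. This span is determined by at most $D$ points of the cube, which leaves at most $(2^n+1)^D$ possibilities.
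\end{proof}

\section{Projective spaces and binary matroids}\label{sec:pg}

In odd characteristic we use the cube relation on many cubes at once.

\begin{thm}\label{thm:PG}
If $q$ is a prime power and $d\geq3$, then $\PG(d,q)$ has no hyperbolic multiple.
\end{thm}

\begin{proof}
By Lemma \ref{lem:minor}, we may assume that $d=3$. Suppose that $h=\sum c(\alpha)x^\alpha$ is stable with support $k\PG(3,q)$. Let $a=e_4$ and $b=e_1+e_2+e_3$. For $y\in\F_q^3$, let $T_y$ consist of the three points $e_i+y_ie_4$, and put
\[
w(y)=\frac{c\big(k\one_{T_y}+(k-1)\eps_a+\eps_b\big)}{c\big(k\one_{T_y}+k\eps_a\big)} .
\]
Any choice of two values for each coordinate $y_i$ gives a spike configuration. By Proposition \ref{prop:spike}, the function $w$ is nonnegative, and it vanishes exactly on the plane $y_1+y_2+y_3=0$. Moreover, \eqref{eq:cube} yields
\begin{align*}
w(y_1,y_2,y_3)={}&w(y_1,y_2,0)+w(y_1,0,y_3)+w(0,y_2,y_3)\\
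&-w(y_1,0,0)-w(0,y_2,0)-w(0,0,y_3)+w(0,0,0)
\end{align*}
if all $y_i$ are nonzero. If some $y_i$ is zero, this identity is trivial.

So $w$ is a sum of functions of at most two coordinates. Each such function has the same average on the plane $y_1+y_2+y_3=0$ as on $\F_q^3$. Hence $w$ has average zero, although it is nonnegative and not identically zero. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:binary}
A $3$-connected binary matroid with at least nine elements has a hyperbolic multiple if and only if it is regular.
\end{cor}

\begin{proof}
Regular matroids are hyperbolic \cite{COSW}. By a theorem of Seymour (see \cite{Se} and \cite[Section 12.2]{Ox}), a $3$-connected binary matroid without an $S_8$ minor is regular or isomorphic to one of $F_7$, $F_7^*$, and $\AG(3,2)$. These three matroids have at most eight elements. The claim now follows from Lemma \ref{lem:minor} and Theorem \ref{thm:S8}.
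\end{proof}

\begin{rem}
Matroids of rank at most $2$ are representable over $\mathbb C$. So the least rank of a matroid without a hyperbolic multiple is $3$ or $4$. Our argument needs three legs, and it does not decide whether the Fano matroid has a hyperbolic multiple.
\end{rem}

\part{Amalgamation}

\section{One shared variable}\label{sec:amalgam}

In this section we apply Proposition \ref{prop:poles} to two adjacent layers, one of which is a monomial.

\subsection{Trace forms}
Let $r$ be a real zero polynomial on a real vector space $V$. For $y\in V$, we write $r(ty)=\prod_j(1+t\lambda_j)$ with $\lambda_j\neq0$, and we call the $\lambda_j$ the \emph{nonzero eigenvalues} of $y$. The Taylor expansion
\[
\log r(y)=T_1(y)-\tfrac12T_2(y,y)+\tfrac13T_3(y,y,y)-\dotsb
\]
defines symmetric multilinear forms $T_j$ on $V$. We have $T_2(y,y)=\sum\lambda_j^2$ and $T_3(y,y,y)=\sum\lambda_j^3$. In particular, $T_2$ is positive semidefinite.

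\begin{lemma}\label{lem:square}
Suppose that $r(ty)=(1+\mu t)^\nu$ with $\mu>0$ and $\nu\geq1$, and that $\zeta\in V$ has no negative eigenvalue. Then $T_3(y,y,\zeta)=\mu\,T_2(y,\zeta)$.
\end{lemma}

\begin{proof}
Let $H$ be the homogenization of $r$ to a degree $D>\deg r$, and let $e$ be the unit vector of the new variable. The vectors $\mu e-y$, $y$, and $\zeta$ have nonnegative eigenvalues with respect to $H$ and $e$. By (S5), the polynomial
\[
H\big(s(\mu e-y)+ty+x\zeta\big)=g_0(s,t)+x\,g_1(s,t)+\dotsb
\]
is stable. Its first layer is $g_0=\mu^Ds^{D-\nu}t^\nu$.

We apply Proposition \ref{prop:poles} along the lines $s=0$ and $t=0$. It shows that $g_1$ is divisible by $s^{D-\nu-1}t^{\nu-1}$. Since $g_1$ is a form of degree $D-1$, we obtain $g_1/g_0=C/s+C'/t$ for constants $C$ and $C'$. Putting $s=1/\mu$ and $t=\tau+1/\mu$ gives
\[
C\mu+\frac{C'\mu}{1+\mu\tau}=(\partial_\zeta\log r)(\tau y)=T_1(\zeta)-\tau\,T_2(y,\zeta)+\tau^2\,T_3(y,y,\zeta)-\dotsb .
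\]
Hence $T_2(y,\zeta)=C'\mu^2$ and $T_3(y,y,\zeta)=C'\mu^3$.
\end{proof}

\subsection{The two polynomials}
Let $u$ and $z$ be single variables. Let $a=(a_i)$ and $b=(b_i)$ be tuples indexed by $\mathbb Z/5\mathbb Z$, and write $|\cdot|$ for the Euclidean norm. We define
\begin{align*}
p(u,a,b)&=(1+2u)\big((1+u)^2-|b|^2\big)-(1+u)|a|^2+2\sum_i b_ia_ia_{i+1},\\
q(a_1,z)&=(1+z)^2-a_1^2 .
\end{align*}
The shared variable is $a_1$. Both polynomials restrict to $1-a_1^2$ when the other variables vanish.

\begin{lemma}
Both $p$ and $q$ are real zero polynomials.
\end{lemma}

\begin{proof}
The quadric $q$ is a product of two real linear factors. For $p$, put $y_i=a_i^2$. After a cyclic shift we may assume that $y_5\leq y_4$. Then
\[
\sum_iy_iy_{i+1}\leq(y_1+y_3+y_5)(y_2+y_4)\leq\tfrac14|a|^4 ,
\]
which is the nonnegativity of Horn's form. By the Cauchy--Schwarz inequality, we get $|2\sum b_ia_ia_{i+1}|\leq|b|\,|a|^2$. So for each real point $(u,a,b)$ there are real numbers $c_+$ and $c_-$ with
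\[
c_+^2+c_-^2=|a|^2\qquad\text{and}\qquad |b|\,(c_+^2-c_-^2)=2\sum_i b_ia_ia_{i+1}.
\]
Expanding the determinant shows that $p(tu,ta,tb)=\det(I+tY)$ for the real symmetric matrix
\[
Y=\begin{pmatrix}2u&c_+&c_-\\c_+&u+|b|&0\\c_-&0&u-|b|\end{pmatrix}.
\]
Hence this polynomial in $t$ has only real zeros.
\end{proof}

\begin{thm}\label{thm:amalgam}
For every $N\geq1$, the polynomials $p^N$ and $q^N$ have no amalgam.
\end{thm}

\begin{proof}
Suppose that $r(u,a,b,z)$ is an amalgam, with trace forms $T_2$ and $T_3$. Let $\mathbf u,\mathbf a_i,\mathbf b_i,\mathbf z$ be the coordinate unit vectors. The nonzero eigenvalues of $s\mathbf a_1+t\mathbf z$ are the nonzero numbers among $t\pm s$, each taken $N$ times. Those of $\mathbf u$ are $2,1,1$, each taken $N$ times. Thus $\mathbf z$ has no negative eigenvalue, and
\begin{equation}\label{eq:values}
T_3(\mathbf a_1,\mathbf a_1,\mathbf z)=2N,\qquad T_2(\mathbf z,\mathbf z)=2N,\qquad T_2(\mathbf u,\mathbf u)=6N .
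\end{equation}

Fix $i$ and a sign $\sigma$, and put
\[
v=\frac{\mathbf a_i+\sigma\mathbf a_{i+1}}{\sqrt2},\qquad \pi=\frac{\mathbf u+\sigma\mathbf b_i}{2}.
\]
Substitution gives $p(s\pi+tv)=(1+s)^2-t^2$. So Lemma \ref{lem:square} applies to $\pi$ with $\mu=1$, and to $\pi\pm v$ with $\mu=2$. It yields
\[
T_3(\pi,\pi,\mathbf z)=T_2(\pi,\mathbf z),\qquad T_3(\pi\pm v,\pi\pm v,\mathbf z)=2\,T_2(\pi\pm v,\mathbf z).
\]
Adding the last two equations and using the first, we find $T_3(v,v,\mathbf z)=T_2(\pi,\mathbf z)$. Summing this over both signs $\sigma$ gives
\[
T_3(\mathbf a_i,\mathbf a_i,\mathbf z)+T_3(\mathbf a_{i+1},\mathbf a_{i+1},\mathbf z)=T_2(\mathbf u,\mathbf z)\qquad\text{for all }i\in\mathbb Z/5\mathbb Z .
\]
Because the cycle has odd length, each summand on the left equals $\frac12T_2(\mathbf u,\mathbf z)$. By \eqref{eq:values}, we conclude that $T_2(\mathbf u,\mathbf z)=4N$. The Cauchy--Schwarz inequality for $T_2$ now gives
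\[
16N^2=T_2(\mathbf u,\mathbf z)^2\leq T_2(\mathbf u,\mathbf u)\,T_2(\mathbf z,\mathbf z)=12N^2 ,
\]
which is a contradiction.
\end{proof}

\begin{rem}
Adding shared variables that occur in neither polynomial gives a counterexample for every positive number of shared variables. Together with \cite{SS}, this shows that amalgams always exist if and only if no variable is shared.
\end{rem}

\end{document}
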